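\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A conformal limit for dilational metamaterials]{A conformal limit of the
dynamics of dilational mechanical metamaterials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A joint continuum and soft-hinge limit is established for Newton's equations of planar
periodic metamaterials with a dilational mechanism. The specimen fills a smooth simply
connected domain, has a free boundary, and may undergo large deformations. The limit is
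a time-dependent conformal map that solves a nonlocal quasilinear wave equation. At the
critical hinge stiffness, its energy contains a strain-gradient term given by a cell
problem. This justifies conformal elasticity as a dynamical theory, with an error
estimate, for a class of lattices that includes the rotating squares. The proof uses a
corrected modulated energy, written in variables in which the stiff constraints are
linear.
\end{abstract}

\keywords{Mechanical metamaterials, conformal elasticity, discrete-to-continuum limit,
modulated energy, rotating squares.}

\subjclass[2020]{35B25, 35Q74, 37K60, 74Q10.}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

This paper derives an evolution equation for conformal maps from the equations of motion
of a planar metamaterial whose only mechanism is a dilation. The standard example is the
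pattern of rotating squares \cite{GrEv00}. Rigid squares, joined at their corners, can
counter-rotate so that the pattern shrinks isotropically, whereas any shear has to
stretch the joints.

We identify $\R^2$ with $\C$ and write $a\cdot b=\re(a\bar b)$. Let $\Omega\subset\C$ be
a bounded simply connected domain with $C^\infty$ boundary, let $a_1,a_2\in\C$ span a
parallelogram of unit area, and set $a_0=0$. The cells of the specimen and the pairs of
adjacent cells are labeled by
$$
  \Lambda=\Lambda_0=\eps(\Z a_1+\Z a_2)\cap\Omega,\qquad
  \Lambda_l=\{x\in\Lambda:x+\eps a_l\in\Lambda\},\quad l=1,2.
$$
The cell $x$ has a center of mass $y(x)\in\C$ and an internal state
$m(x)=(P(x),w(x))\in\C\times\R^d$, which describes its shape and orientation in units
of $\eps$. The configuration $X=(y,m)$ solves the Euler-Lagrange equations of
\begin{align}
  L(X,\dot X) &= \eps^2\sum_{x\in\Lambda}\Big(\frac12|\dot y|^2
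  +\frac{\eps^2}{2}M(m)\dot m\cdot\dot m+b(t,x)\cdot y\Big)-U(X), \label{L} \\
  U(X) &= \eps^2\sum_{l=0}^2\sum_{x\in\Lambda_l}(\kappa\Phi_l+\Psi_l)
  \big(\pa_l^\eps y(x),m(x),m(x+\eps a_l)\big). \label{U}
\end{align}
Here $\pa_l^\eps y(x)=\eps^{-1}(y(x+\eps a_l)-y(x))$, the inertia matrix $M$ is
symmetric and positive definite, and $b\in C^\infty([0,\infty)\times\overline\Omega)$ is
a load. The stiff energies $\Phi_l$ model the stretching of the structure, the soft
energies $\Psi_l$ model the bending of its hinges, and $\kappa\gg1$ is the ratio of the
two stiffnesses. The energies $\Phi_0$ and $\Psi_0$ of a single cell depend on $m(x)$
only.

The mechanism is described by an open set $\A\subset\C$ and two assumptions.
\begin{itemize}
\item[(A1)] For $p\in\A$ and $l=0,1,2$, the functions $\Phi_l\ge0$ and $\Psi_l$ are
smooth near the point $(pa_l,(p,0),(p,0))$, and $\Phi_l$ vanishes at this point. The
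matrix $M$ is smooth near $(p,0)$.
\item[(A2)] For $p\in\A$ and $l=1,2$, the Hessian of
$(\zeta,m,\hat m)\mapsto\Phi_0(m)+\Phi_0(\hat m)+\Phi_l(\zeta,m,\hat m)$ at this point
has a two-dimensional kernel.
\end{itemize}
By (A1), the rotated and dilated state $y(x)=px$, $m(x)=(p,0)$ has no stiff energy. By
(A2), a pair of adjacent cells has no other infinitesimal flex. The rotating squares
satisfy both assumptions in all states between the fully open and the fully closed one;
see Appendix \ref{sec.rs}.

Conformal invariance of the linear elasticity of a dilational lattice was observed in
\cite{SSML12}; see also \cite{FSG26}. Czajkowski, Coulais, van Hecke, and Rocklin
\cite{CCHR22} formulated the \emph{conformal hypothesis}: under generic loads, a
dilational metamaterial deforms by a conformal map $f$, also at large strains. On the
basis of experiments, simulations, and formal coarse-graining, they proposed that $f$ is
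selected by an energy of the form
\begin{equation}\label{conf}
  \int_\Omega\big(W_1(|f'|)+W_2(|f'|)|f''|^2\big)dz,
\end{equation}
where the prime is the complex derivative and $dz$ the area element. Zheng et al.\
\cite{ZNCTP22} coarse-grained more general kirigami patterns and asked whether such
methods lead to effective descriptions of the dynamics.

The rigorous results known to us are static. D\"ull, Engl, and Kreisbeck \cite{DEK24}
homogenized stiff checkerboards in a regime in which only affine conformal maps survive.
Li and Kohn \cite{LiKo25} proved for spring models of the rotating squares and of the
Kagome lattice that the homogenized energy vanishes exactly on compressive conformal
maps. This identifies the soft deformations but does not say which of them occurs.
Formal continuum models for nonlinear plane waves in such structures are reviewed in
\cite{DRBT21}, and variational equations on spaces of conformal maps were set up in
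\cite{MMMP12}. The justifications of the Cauchy-Born rule in dynamics
\cite{EMi07,OrTh13} do not apply to our problem. They concern crystals without boundary
on the acoustic time scale. The conformal motions are slower by the factor
$\kappa^{1/2}$, and in a periodic setting they are affine.

We let $\eps\to0$ with
\begin{equation}\label{scal}
  \kappa=\eps^{\alpha-2},\qquad \gamma:=\kappa\eps^2=\eps^\alpha,\qquad 0\le\alpha<1,
\end{equation}
and we set $\gamma_0=1$ if $\alpha=0$ and $\gamma_0=0$ if $\alpha>0$. In the critical
case $\alpha=0$, the size of the specimen is comparable to the characteristic length of
about $\kappa^{1/2}$ cells found in \cite{CKH18}. To write down the limit, we introduce
the rescaled strains $Y=(Y_0,Y_1,Y_2)$,
\begin{equation}\label{Y}
  Y_0(X)=\frac{w}{\eps},\qquad
  Y_l(X)=\Big(\frac{\pa_l^\eps y-a_lP}{\eps},\ \pa_l^\eps P,\ \frac{w}{\eps},\
  \frac{w(\cdot+\eps a_l)}{\eps}\Big)\quad\mbox{on }\Lambda_l,\ l=1,2.
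\end{equation}
The pair $(P,\eps Y_l)$ is a linear system of coordinates for the arguments in
\eqref{U}, and from now on we write $\Phi_l(P,\eps Y_l)$ and $\Psi_l(P,\eps Y_l)$. By
(A1), $\eps^{-2}\Phi_l(p,\eps Y)$ is a smooth function of $(p,Y,\eps)$ up to $\eps=0$.
Its value at $\eps=0$ is a nonnegative quadratic form $Q_l(p,Y)$ in $Y$. Assumption
(A2) means that, locally uniformly in $p\in\A$ and with some $c_0>0$,
\begin{equation}\label{A2}
  Q_0(p,\omega)+Q_0(p,\hat\omega)+Q_l(p,Y)\ge c_0|Y|^2
  \quad\mbox{for }Y=(g,q,\omega,\hat\omega),\ l=1,2.
\end{equation}
For $p\in\A$ and $q\in\C$, we define $V(p)=\sum_{l=0}^2\Psi_l(p,0)$ and
\begin{equation}\label{cell}
  Q(p,q)=\min_{g_1,g_2\in\C,\ \omega\in\R^d}\Big(Q_0(p,\omega)
  +\sum_{l=1}^2Q_l\big(p,(g_l,a_lq,\omega,\omega)\big)\Big).
\end{equation}
By \eqref{A2}, the minimizer $(g_1^*,g_2^*,\omega^*)$ is unique, smooth in $p$, and
real-linear in $q$, and $Q$ is a positive definite quadratic form in $q$. The optimal
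strains are denoted by $Y_0^*(p,q)=\omega^*$ and
$Y_l^*(p,q)=(g_l^*,a_lq,\omega^*,\omega^*)$.

The limit energy density is $\W(p,q)=V(p)+\gamma_0Q(p,q)$. The limit problem is to find
holomorphic functions $f(t,\cdot)$ such that
\begin{equation}\label{lim}
  \int_\Omega\big((\ddot f-b)\cdot h+D\W(f',f'')\cdot(h',h'')\big)dz=0
  \quad\mbox{for all holomorphic }h\in H^2(\Omega).
\end{equation}
We call a solution \emph{admissible} on $[0,T]$ if
$f\in C^6([0,T]\times\overline\Omega)$, if $f'$ maps $[0,T]\times\overline\Omega$ into
$\A$, and if, in the case $\gamma_0=0$ only,
\begin{equation}\label{stab}
  (\Delta V)(f')>0\quad\mbox{on }[0,T]\times\pa\Omega.
\end{equation}
Such solutions exist for a short time and are unique; see Appendix \ref{sec.loc}.
Condition \eqref{stab} expresses the hyperbolicity of \eqref{lim}. Indeed, if
$\gamma_0=0$ and \eqref{lim} is linearized at $f=pz$ on the unit disc, the mode $z^n$,
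$n\ge2$, has the squared frequency $\frac12n(n+1)\Delta V(p)$.

For the rotating squares, $\A=\{2^{-1/2}<|p|<1\}$, and $|p|=\cos\xi$ defines the twist
angle $\xi\in(0,\pi/4)$. If the hinges have the bending energy $W(\xi)$ and the
stretching and shearing stiffnesses $\kappa k_1$ and $\kappa k_2$, then
\begin{equation}\label{rs}
  V(p)=W(\xi),\qquad Q(p,q)=\frac{k_1k_2}{16(k_1+k_2)}\cot^2(2\xi)\,|q|^2 .
\end{equation}
Thus the limit energy has the form \eqref{conf}. Condition \eqref{stab} becomes
$W_{\xi\xi}\sin2\xi>2W_\xi$.

We can now state the result. Let $\langle u,v\rangle=\eps^2\sum_xu(x)\cdot v(x)$ and
$\|u\|^2=\langle u,u\rangle$, where the sum runs over the set $\Lambda_l$ on which the
functions are defined. The distance between the lattice and the limit is
$$
  \D_\eps(t)=\|\dot y-\dot f\|+\eps\|\dot m\|+\|y-f\|+\|P-f'\|
  +\eps^{\alpha/2}\|Y(X)-Y^*(f',f'')\|.
$$
The initial data are called well prepared if
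\begin{equation}\label{prep}
  \eps^{-\alpha/2}|\log\eps|^{1/2}\D_\eps(0)\to0\quad\mbox{as }\eps\to0.
\end{equation}
For every admissible $f$ there are data with $\D_\eps(0)=O(\eps)$; see \eqref{Xa}.

\begin{theorem}\label{thm}
Assume {\rm (A1)}, {\rm (A2)}, and \eqref{scal}. Let $f$ be an admissible solution to
\eqref{lim} on $[0,T]$, and let the initial data of the lattice satisfy \eqref{prep}.
Then, for all sufficiently small $\eps$, the motion $X$ determined by
\eqref{L}-\eqref{U} exists on $[0,T]$, and
\begin{equation}\label{rate}
  \sup_{0\le t\le T}\D_\eps(t)\le C\big(\D_\eps(0)+r_\eps\big),\qquad
  r_\eps=\begin{cases}\eps^{1/2}&\mbox{if }\alpha=0,\\
  \eps^{3\alpha/4}+\eps^{1-\alpha/2}&\mbox{if }0<\alpha<1,\end{cases}
\end{equation}
where $C$ depends neither on $\eps$ nor on the data of the lattice. Moreover,
$$
  P-f'\to0,\qquad w\to0,\qquad \pa_l^\eps y-a_lf'\to0\quad(l=1,2)
$$
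uniformly in $t\in[0,T]$ and over the whole specimen.
\end{theorem}

The deformation, the load, and $T$ need not be small, and $V$ need not be convex. As a
special case, let the specimen start from rest in a uniform state $y=px$, $m=(p,0)$,
with $\Delta V(p)>0$ if $\alpha>0$, and let $b$ be any smooth load. Then $\D_\eps(0)=0$,
and Theorems \ref{thm} and \ref{thm.loc} show that the response is conformal in the
limit and is governed by \eqref{lim}, for as long as this equation has an admissible
solution. This is the conformal hypothesis in dynamical form. We do not treat the range
$1\le\alpha<2$, in which our error bound no longer controls the individual cells. Nor do
we treat lattices with many mechanisms, such as the Kagome lattice, which violate (A2).

The proof relies on the relative or modulated energy method \cite{Bre00,Daf79}, in the
form for Hamiltonian systems used in \cite{GLT17}. The limit is an infinite-dimensional
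instance of motion under a strong constraining force \cite{Ebi77,RuUn57}. In the
physical variables, such as the angles of the squares, the constraint manifold is
curved, and a direct estimate gives a Gronwall constant of order $\kappa^{1/2}$. We
avoid this loss by using that conformal matrices form a linear space. In the variables
$(y,P,w)$, the strains \eqref{Y} are linear, and the curvature appears only in the
inertia $\eps^2M(m)$, where it does no harm. With an approximate solution
$X^a=(y^a,m^a)$ and $Z=X-X^a$, $v=y-y^a$, $\eta=\dot m-\dot m^a$, we set
\begin{align}
  H_\eps &= \frac12\|\dot v\|^2+\frac{\eps^2}{2}\langle M(m)\eta,\eta\rangle
  +U(X|X^a)+R(Z)+K\big(\|v\|^2+r_\eps^2\big), \label{H} \\
  U(X|X^a) &= U(X)-U(X^a)-DU(X^a)Z,\qquad
  R(Z)=\langle\ddot y^a-b,v\rangle+DU(X^a)Z. \nonumber
\end{align}
The correction $R(Z)$ absorbs the residual forces, which are large on the jagged
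boundary of the specimen. The last term, with a large constant $K$, makes $H_\eps$
coercive. Both facts are proved by approximating an arbitrary lattice displacement by a
holomorphic function. The outcome is the inequality $dH_\eps/dt\le CH_\eps$.

Section \ref{sec.aux} contains the holomorphic approximation, a G\aa rding inequality,
and the formal limit. Section \ref{sec.thm} is devoted to the proof of Theorem
\ref{thm}. The appendices treat the local solvability of \eqref{lim} and the rotating
squares.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Auxiliary results}\label{sec.aux}

Throughout, $\eps$ is sufficiently small, $c$ and $C$ are positive constants independent
of $\eps$, and function spaces are taken over $\Omega$ unless stated otherwise. Let
$\varrho(z)$ be the distance of $z\in\Omega$ to $\pa\Omega$. By $\Sigma$ we denote a
boundary strip $\{\varrho<C\eps\}$. It contains $O(\eps^{-1})$ sites, and integration
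along the normals gives
\begin{equation}\label{strip}
  \int_\Sigma|F|dz\le C\eps\|F\|_{W^{1,1}}.
\end{equation}

We need two elementary properties of $\Lambda$. First, two sites at distance at most
$C\eps$ are joined in $\Lambda$ by a path with a bounded number of steps
$\pm\eps a_1$, $\pm\eps a_2$. This is clear away from the boundary. Near the boundary,
one of the vectors $\pm a_1,\pm a_2$ has a scalar product of at least $c$ with the inner
normal. A bounded number of steps in this direction moves both sites, within $\Omega$,
to a depth at which they can be connected directly.

Second, $\Omega$ can be partitioned into sets $S_x\subset B(x,C\eps)$, $x\in\Lambda$,
with $|S_x|\ge c\eps^2$, such that $S_x$ is the lattice parallelogram centered at $x$
whenever $x\notin\Sigma$. For this, we intersect the parallelograms with $\Omega$ and
assign the remaining points to a nearest site. For a function $u$ on $\Lambda$, let
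$\tilde u$ be equal to $u(x)$ on $S_x$. Then $\|\tilde u\|_{L^2}$ is comparable to
$\|u\|$.

A displacement of the lattice is written as $Z=(v,u,\omega)$, where $v$, $u$, $\omega$
are the increments of $y$, $P$, $w$. We use the quantities
$$
  N(Z)=\|v\|+\|u\|+\|Y(Z)\|,\qquad |Z|_\gamma^2=\|v\|^2+\|u\|^2+\gamma\|Y(Z)\|^2,
$$
and $|Z|_\infty=\max|u|+\eps\max|Y(Z)|$. Note that
\begin{equation}\label{NZ}
  N(Z)\le C\gamma^{-1/2}|Z|_\gamma,\qquad \eps N(Z)\le C\kappa^{-1/2}|Z|_\gamma.
\end{equation}
Finally, let $\mathcal S=4\pa_z\Delta^{-1}$, where $\Delta$ is the Dirichlet Laplacian
on $\Omega$. Then $\pa_{\bar z}\mathcal S$ is the identity, and $\mathcal S$ is bounded
from $W^{k,s}$ to $W^{k+1,s}$ for $k\ge0$ and $1<s<\infty$.

\begin{lemma}\label{lem.hol}
For every $Z=(v,u,\omega)$, there is a holomorphic function $h\in H^2$ such that
\begin{equation}\label{hol}
  \|h\|_{H^2}\le CN(Z),\qquad
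  \|\tilde v-h\|_{L^2}+\|\tilde u-h'\|_{L^2}\le C\eps N(Z).
\end{equation}
Furthermore,
\begin{equation}\label{sup}
  |Z|_\infty\le C|\log\eps|^{1/2}N(Z).
\end{equation}
\end{lemma}

\begin{proof}
Write $N=N(Z)$. Let $\Theta(z)^2$ be the sum of $|u|^2+|Y(Z)|^2$ over the sites in
$B(z,C_1\eps)$, where $C_1$ is a sufficiently large constant. Then
$\|\Theta\|_{L^2}\le CN$. We cut each parallelogram with vertices in the lattice along a
diagonal. Let $v_1$ be the piecewise affine interpolant of $v$, which is defined outside
a strip $\Sigma$. Every triangle has one side parallel to $a_1$ and one parallel to
$a_2$. By \eqref{Y}, $|\pa_l^\eps v-a_lu|\le\eps|Y_l(Z)|$ and
$|\pa_l^\eps u|\le|Y_l(Z)|$. Summing along paths, we find for $z\in\Omega$,
$\zeta\in\Omega\setminus\Sigma$, and $|\zeta-z|\le C\eps$ that
\begin{equation}\label{v1}
  |v_1(\zeta)-\tilde v(z)|+|\na v_1(\zeta)-\tilde u(z)|\le C\eps\Theta(z),
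\end{equation}
where a complex number is identified with the matrix of multiplication by it. The
mollification $v_2$ of $v_1$ on the scale $\eps$ also satisfies \eqref{v1}, outside a
wider strip. Since the constant $\tilde u(z)$ may be subtracted from $\na v_1$ before the
mollifier is differentiated, we have $|\na^2v_2(\zeta)|\le C\Theta(z)$.

Let $\mathbf n$ be a smooth vector field on $\overline\Omega$ which equals $\na\varrho$
near $\pa\Omega$. If $C_2$ is large, $v_3(z)=v_2(z+C_2\eps\mathbf n(z))$ is defined on
all of $\Omega$, and
$$
  |v_3-\tilde v|+|\na v_3-\tilde u|\le C\eps\Theta,\qquad|\na^2v_3|\le C\Theta.
$$
In particular, $\|\pa_{\bar z}v_3\|_{L^2}\le C\eps N$ and $\|v_3\|_{H^2}\le CN$. Hence
$\mathcal S\pa_{\bar z}v_3$ is of order $\eps N$ in $H^1$ and of order $N$ in $H^2$. The
function $h=v_3-\mathcal S\pa_{\bar z}v_3$ is holomorphic and satisfies \eqref{hol}.

For \eqref{sup}, we have $\eps\max|Y(Z)|\le\|Y(Z)\|$. Averaging over $S_x$ and using the
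Sobolev inequality $\|F\|_{L^s}\le C\sqrt s\|F\|_{H^1}$ for $2\le s<\infty$, we obtain
$$
  |u(x)|\le\frac{C}{\eps}\|\tilde u-h'\|_{L^2}+C\eps^{-2/s}\|h'\|_{L^s}
  \le C(1+\eps^{-2/s}\sqrt s)N.
$$
It remains to choose $s=|\log\eps|$.
\end{proof}

Lattice sums that involve $Z$ can now be replaced by integrals that involve $h$.

\begin{lemma}\label{lem.sum}
Let $Z$ and $h$ be as in Lemma \ref{lem.hol}, and let
$\|F\|_{C^1(\overline\Omega)}\le1$. Then
\begin{align}
  \Big|\langle F,v\rangle-\int_\Omega F\cdot h\,dz\Big|
  +\Big|\langle F,u\rangle-\int_\Omega F\cdot h'dz\Big| &\le C\eps N(Z), \label{sum1} \\
  \Big|\langle F,\pa_l^\eps u\rangle-\int_\Omega F\cdot a_lh''dz\Big|
  &\le C\eps^{1/2}N(Z),\quad l=1,2. \label{sum2}
\end{align}
The sums in \eqref{sum1} may be taken over any of the sets $\Lambda_l$.
\end{lemma}

\begin{proof}
The difference between $\langle F,u\rangle$ and $\int_\Omega F\cdot\tilde u\,dz$ is at
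most $C\eps\|u\|+C\int_\Sigma|\tilde u|dz$. By \eqref{strip} and \eqref{hol}, this is
$O(\eps N)$, and so is the error made in replacing $\tilde u$ by $h'$. The same argument
applies to $v$, which gives \eqref{sum1}.

Let $\chi$ be a cutoff function which vanishes on a sufficiently wide strip $\Sigma$,
equals one outside a strip of twice that width, and satisfies $|\na\chi|\le C/\eps$. We
extend $\chi F$ by zero. By the Cauchy-Schwarz inequality,
$$
  \langle F,\pa_l^\eps u\rangle=\int_\Omega\chi F\cdot\pa_l^\eps\tilde u\,dz
  +O(\eps^{1/2}N).
$$
Moving the difference quotient to $\chi F$, we see that replacing $\tilde u$ by $h'$
costs at most
$C\|\na(\chi F)\|_{L^2}\|\tilde u-h'\|_{L^2}\le C\eps^{-1/2}\eps N$. Finally,
$$
  \int_\Omega\chi F\cdot\pa_l^\eps h'dz
  =\int_\Omega\Big(\int_0^1(\chi F)(z-s\eps a_l)ds\Big)\cdot a_lh''(z)dz,
$$
and the inner integral differs from $F$ by $O(\eps^{1/2})$ in $L^2$.
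\end{proof}

Next, we consider the second variation of the limit energy. Let $\mu=1+\gamma_0$, and
set $Jh=h'$ if $\mu=1$ and $Jh=(h',h'')$ if $\mu=2$. Then $\W$ is a function of $Jf$,
and we define
$$
  B_f(g,h)=\int_\Omega D^2\W(Jf)(Jg,Jh)dz.
$$
For $\mu=1$, the following lemma is a variable-coefficient form of an inequality of
Friedrichs \cite{Fri37}.

\begin{lemma}\label{lem.gar}
Let $f\in C^2(\overline\Omega)$ be holomorphic, and let $f'$ take values in a compact
set $\A_0\subset\A$. If $\mu=1$, assume that $(\Delta V)(f')\ge c_1>0$ on $\pa\Omega$.
Then
$$
  B_f(h,h)\ge c\|h\|_{H^\mu}^2-C\|h\|_{L^2}^2\quad\mbox{for all holomorphic }h\in H^2.
$$
The constants depend on $f$ only through $\A_0$, $c_1$, and a bound for $\|f\|_{C^2}$.
\end{lemma}

\begin{proof}
If $\mu=2$, the positivity of $Q$ gives
$B_f(h,h)\ge c\|h''\|_{L^2}^2-C\|h'\|_{L^2}^2$, and the claim follows by interpolation.
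If $\mu=1$, we write, with the Wirtinger derivative $\pa_p$,
$$
  D^2V(f')(h',h')=\frac12(\Delta V)(f')|h'|^2+\re\big(\beta\,(h')^2\big),\qquad
  \beta=2(\pa_p^2V)(f')\in C^1(\overline\Omega).
$$
Let $\vartheta\in C^\infty(\overline\Omega)$ be equal to $\varrho/\pa_{\bar z}\varrho$
near $\pa\Omega$. Then $\pa_{\bar z}(\vartheta\beta)=\beta+O(\varrho)$. Since
$\vartheta$ vanishes on $\pa\Omega$ and $(h')^2\in W^{1,1}$ is holomorphic, the integral
of $\pa_{\bar z}(\vartheta\beta)(h')^2$ is zero. Together with
$(\Delta V)(f')\ge c_1-C\varrho$, this yields
$$
  B_f(h,h)\ge\frac{c_1}{2}\|h'\|_{L^2}^2-C\int_\Omega\varrho|h'|^2dz.
$$
Cauchy's estimate gives $\|\varrho h'\|_{L^2}\le C\|h\|_{L^2}$. Thus the last integral
is at most $C\|h'\|_{L^2}\|h\|_{L^2}$, and Young's inequality completes the proof.
\end{proof}

We conclude this section with the approximate solution. Let $f$ be admissible. From now
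on, $g_l^*$, $\omega^*$, and $Y^*$ are evaluated at $(f',f'')$. Since $a_1$ and $a_2$
are linearly independent over $\R$, the system
$$
  a_lF_++\bar a_lF_-=g_l^*-\frac12a_l^2f'',\quad l=1,2,
$$
determines functions $F_\pm\in C^4([0,T]\times\overline\Omega)$. Then
$y_1=\mathcal SF_-$ is of class $C^4$ and $P_1=\pa_zy_1-F_+$ is of class $C^3$ on
$[0,T]\times\overline\Omega$. We define $X^a=(y^a,m^a)$, $m^a=(P^a,w^a)$, on $\Lambda$
by
\begin{equation}\label{Xa}
  y^a=f+\eps y_1,\qquad P^a=f'+\eps P_1,\qquad w^a=\eps\omega^*.
\end{equation}
Taylor expansion gives
$$
  \frac{\pa_l^\eps y^a-a_lP^a}{\eps}
  =\frac12a_l^2f''+a_l(\pa_zy_1-P_1)+\bar a_l\pa_{\bar z}y_1+O(\eps)=g_l^*+O(\eps).
$$
The other components of $Y$ and the time derivative are expanded in the same way.
Therefore, uniformly in $t$ and $x$,
\begin{equation}\label{Ya}
  |Y(X^a)-Y^*|+|\pa_t(Y(X^a)-Y^*)|\le C\eps.
\end{equation}
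Inserting $X^a$ into \eqref{L}, we find that
$$
  L(X^a,\dot X^a)\to\int_\Omega\Big(\frac12|\dot f|^2+b\cdot f-\W(f',f'')\Big)dz.
$$
The Euler-Lagrange equation of this functional in the class of holomorphic maps is
\eqref{lim}. This is the formal limit.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{thm}}\label{sec.thm}

The main estimate concerns motions that stay close to $X^a$ in every cell.

\begin{lemma}\label{lem.H}
There are $\delta,K,C>0$ with the following property. Let $X$ be a motion of the lattice
on $[0,T_1]\subset[0,T]$ such that $Z=X-X^a$ satisfies $|Z|_\infty\le\delta$. Then the
modulated energy \eqref{H} satisfies on $[0,T_1]$
$$
  C^{-1}(\D_\eps+r_\eps)^2\le H_\eps\le C(\D_\eps+r_\eps)^2,\qquad
  \frac{dH_\eps}{dt}\le CH_\eps.
$$
\end{lemma}

\begin{proof}
We take $\delta\le1$ so small that, for $|Z|_\infty\le\delta$, the arguments of
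$\Phi_l$, $\Psi_l$, and $M$ stay in fixed compact sets on which these functions are
smooth. Let $\Gamma$ denote the Christoffel symbols of the metric $M$, and let
$\na_t\eta=\dot\eta+\Gamma(m)(\dot m,\eta)$ be the covariant derivative along $m$. The
equations of motion, tested with $\dot Z=(\dot v,\eta)$, read
$$
  \langle\ddot y-b,\dot v\rangle+\eps^2\langle M(m)\na_t\dot m,\eta\rangle
  +DU(X)\dot Z=0.
$$
We insert $\ddot y=\ddot v+\ddot y^a$ and $\dot m=\eta+\dot m^a$ and use the identities
\begin{align*}
  \langle M(m)\na_t\eta,\eta\rangle
  &=\frac12\frac{d}{dt}\langle M(m)\eta,\eta\rangle,\qquad
  R(\dot Z)=\frac{d}{dt}R(Z)-\dot R(Z), \\
  \frac{d}{dt}U(X|X^a) &=\big(DU(X)-DU(X^a)\big)\dot Z \\
  &\phantom{xx}{}+\big(DU(X)-DU(X^a)-D^2U(X^a)Z\big)\dot X^a.
\end{align*}
Here $\dot R$ is the time derivative of the linear functional $R$. This leads to
\begin{align}
  \frac{dH_\eps}{dt} &= \big(DU(X)-DU(X^a)-D^2U(X^a)Z\big)\dot X^a+\dot R(Z)
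  \nonumber \\
  &\phantom{xx}{}-\eps^2\langle M(m)\na_t\dot m^a,\eta\rangle+2K\langle v,\dot v\rangle
  =I_1+\cdots+I_4. \label{dH}
\end{align}
Below, $Z=(v,u,\omega)$, $N=N(Z)$, and $h$ is the function provided by Lemma
\ref{lem.hol}.

{\em Step 1: estimate of $I_1$.} The summands in \eqref{U} are
$$
  e_l(P,Y)=\gamma\eps^{-2}\Phi_l(P,\eps Y)+\Psi_l(P,\eps Y),
$$
evaluated at $(P,Y_l(X))$, which is linear in $X$. The function $\Phi_l(P,\cdot)$
vanishes to second order at zero for every $P$, and $\eps\le\gamma\le1$. Hence, for
derivatives of total order at most three,
\begin{align*}
  |D_P^ie_l| &\le C(1+\gamma|Y|^2), & |D_P^iD_Ye_l| &\le C\gamma(1+|Y|), \\
  |D_P^iD_Y^2e_l| &\le C\gamma, & |D_Y^3e_l| &\le C\gamma\eps.
\end{align*}
Write $Y_Z=Y_l(Z)$. On the segment $X^a+sZ$, $0\le s\le1$, we have $|Y|\le C+|Y_Z|$ by
\eqref{Ya}. So the third derivative of $e_l$ in the directions $(u,Y_Z)$, $(u,Y_Z)$,
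$(\hat u,\hat Y)$ is bounded by a constant times
$$
  \big(|u|^2+\gamma|Y_Z|^2\big)|\hat u|
  +\gamma\big(|u|^2+|u||Y_Z|+\eps|Y_Z|^2\big)|\hat Y|,
$$
where we have used $|u|\le1$. We take for $(\hat u,\hat Y)$ first $(u,Y_Z)$ and then
$(\dot P^a,Y_l(\dot X^a))$, which is bounded by \eqref{Ya}. After summation,
\begin{align}
  |D^3U(X^a+sZ)(Z,Z,Z)| &\le C|Z|_\infty|Z|_\gamma^2, \label{cubic} \\
  |D^3U(X^a+sZ)(Z,Z,\dot X^a)| &\le C|Z|_\gamma^2. \nonumber
\end{align}
Taylor's formula and the second inequality show that $|I_1|\le C|Z|_\gamma^2$.

{\em Step 2: estimate of $U(X|X^a)$.} We claim that, if $\delta$ is small enough,
\begin{equation}\label{coer}
  c|Z|_\gamma^2-C\|v\|^2\le U(X|X^a)\le C|Z|_\gamma^2.
\end{equation}
By \eqref{cubic}, it suffices to prove these bounds for $D^2U(X^a)(Z,Z)$. At $X^a$, the
second derivative of $e_l$ in the direction $(u,Y_Z)$ equals
$$
  D_P^2\Psi_l(f',0)(u,u)+2\gamma Q_l(f',Y_Z)
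  +O\big(\gamma|u|^2+\gamma|u||Y_Z|+\gamma\eps|Y_Z|^2\big).
$$
This gives the upper bound. Each site has between one and four neighbors in $\Lambda$,
and $f'$ changes by $O(\eps)$ between neighbors. Summing \eqref{A2} over all pairs of
neighbors and using Young's inequality, we therefore obtain
\begin{equation}\label{hess}
  D^2U(X^a)(Z,Z)\ge c\gamma\|Y(Z)\|^2-C\gamma\|u\|^2+E_s,\quad
  E_s=\eps^2\sum_{l=0}^2\sum_{\Lambda_l}D_P^2\Psi_l(f',0)(u,u).
\end{equation}

Let $\alpha=0$. Then the right-hand side is at least $cN^2-C\|u\|^2-C\|v\|^2$. By
\eqref{hol} and interpolation,
$$
  \|u\|^2\le C\|h\|_{L^2}\|h\|_{H^2}+C\eps^2N^2\le C\|v\|N+C\eps N^2,
$$
and the lower bound in \eqref{coer} follows.

Let $\alpha>0$. By \eqref{NZ} and \eqref{hol}, $\|h'\|_{L^2}\le C|Z|_\gamma$. The sum
$E_s$ differs from $\int_\Omega D^2V(f')(\tilde u,\tilde u)dz$ by at most
$C\eps\|u\|^2+C\int_\Sigma|\tilde u|^2dz$. Moreover, \eqref{strip} gives
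$\int_\Sigma|h'|^2dz\le C\eps N|Z|_\gamma$. Replacing $\tilde u$ by $h'$ and applying
Lemma \ref{lem.gar}, we infer that
$$
  E_s\ge B_f(h,h)-C\eps N|Z|_\gamma
  \ge c\|u\|^2-C\|v\|^2-C\kappa^{-1/2}|Z|_\gamma^2.
$$
Since $\gamma\to0$ and $\kappa\to\infty$, \eqref{hess} again implies \eqref{coer}.

{\em Step 3: estimate of $R$ and $I_2$.} We show that every displacement $Z$ satisfies
\begin{equation}\label{res}
  |R(Z)|+|\dot R(Z)|\le Cr_\eps|Z|_\gamma.
\end{equation}
By \eqref{Xa} and \eqref{Ya}, we have $\ddot y^a=\ddot f+O(\eps)$ and, at $X^a$,
\begin{equation}\label{coef}
\begin{aligned}
  D_Pe_l &= D_P\Psi_l(f',0)+\gamma D_pQ_l(f',Y_l^*)+O(\eps), \\
  D_Ye_l &= \gamma D_YQ_l(f',Y_l^*)+O(\eps).
\end{aligned}
\end{equation}
The remainders contribute $O(\eps N)$ to $R(Z)$. We write $D_YQ_0(f',Y_0^*)=\lambda_0$
and $D_YQ_l(f',Y_l^*)=(\sigma_l,\tau_l,\lambda_l,\hat\lambda_l)$ for $l=1,2$. The
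optimality conditions for \eqref{cell} are
\begin{equation}\label{opt}
  \sigma_1=\sigma_2=0,\qquad\lambda_0+\sum_{l=1}^2(\lambda_l+\hat\lambda_l)=0.
\end{equation}
Differentiating the minimum value and using \eqref{opt}, we get
\begin{equation}\label{env}
  DQ(f',f'')\cdot(h',h'')=\sum_{l=0}^2D_pQ_l(f',Y_l^*)\cdot h'
  +\sum_{l=1}^2\tau_l\cdot a_lh''.
\end{equation}

We collect the terms that multiply $Y_0(Z)(x)=\omega(x)/\eps$. If $x$ has four
neighbors, their sum is
$$
  \gamma\Big(\lambda_0(x)+\sum_{l=1}^2\big(\lambda_l(x)
  +\hat\lambda_l(x-\eps a_l)\big)\Big)=O(\gamma\eps)
$$
by \eqref{opt}. At the remaining $O(\eps^{-1})$ sites, it is $O(\gamma)$. These terms
thus contribute $O(\gamma\eps^{1/2}N)$. The terms with $\sigma_l$ vanish, and Lemma
\ref{lem.sum} applies to all the others. With \eqref{env} and the limit equation
\eqref{lim}, we arrive at
\begin{align}
  R(Z) &= \int_\Omega\big((\ddot f-b)\cdot h+DV(f')\cdot h'
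  +\gamma DQ(f',f'')\cdot(h',h'')\big)dz+O\big((\eps+\gamma\eps^{1/2})N\big)
  \nonumber \\
  &= (\gamma-\gamma_0)\int_\Omega DQ(f',f'')\cdot(h',h'')dz
  +O\big((\eps+\gamma\eps^{1/2})N\big). \label{R}
\end{align}
If $\alpha=0$, the prefactor of the integral is zero, and
$|R(Z)|\le C\eps^{1/2}|Z|_\gamma$. If $\alpha>0$, we integrate the term with $h''$ by
parts. By the trace inequality, the integral is bounded by
$$
  C\|h'\|_{L^2}+C\|h'\|_{L^2(\pa\Omega)}\le C\|h'\|_{L^2}^{1/2}\|h'\|_{H^1}^{1/2}
  \le C\gamma^{-1/4}|Z|_\gamma.
$$
Consequently,
$$
  |R(Z)|\le C\big(\gamma^{3/4}+\eps\gamma^{-1/2}+(\gamma\eps)^{1/2}\big)|Z|_\gamma
  \le Cr_\eps|Z|_\gamma,
$$
because $\eps\le\gamma$.

For $\dot R(Z)$, we keep $Z$, and hence $h$, fixed and differentiate the coefficients.
By \eqref{Xa} and \eqref{Ya}, the time derivatives of $\ddot y^a-\ddot f$ and of the
remainders in \eqref{coef} are again $O(\eps)$. The time derivatives of the leading
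coefficients are bounded in $C^1(\overline\Omega)$. The identities \eqref{lim},
\eqref{opt}, and \eqref{env} are linear in these coefficients and hold for all $t$, so
they can be differentiated. Hence $\dot R(Z)$ is given by \eqref{R} with
$\pa_t(DQ(f',f''))$ in place of $DQ(f',f'')$, and it obeys the same bound. This proves
\eqref{res}.

{\em Step 4: estimate of $I_3$ and $I_4$.} The functions $\dot m^a$ and $\ddot m^a$ are
uniformly bounded, and
$$
  \na_t\dot m^a=\ddot m^a+\Gamma(m)(\dot m^a+\eta,\dot m^a).
$$
Thus $|\na_t\dot m^a|\le C(1+|\eta|)$ and $|I_3|\le C\eps^2(1+\|\eta\|^2)$. Also,
$|I_4|\le K(\|v\|^2+\|\dot v\|^2)$.

{\em Step 5: conclusion.} By \eqref{coer} and \eqref{res}, we can fix $K$ so large that
$H_\eps$ is bounded above and below by positive multiples of
$$
  \|\dot v\|^2+\eps^2\|\eta\|^2+|Z|_\gamma^2+r_\eps^2.
$$
In view of \eqref{Xa}, \eqref{Ya}, and $\eps\le r_\eps$, this expression is comparable
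to $(\D_\eps+r_\eps)^2$. By Steps 1, 3, and 4, it also controls each term in \eqref{dH}.
\end{proof}

The theorem follows from Lemma \ref{lem.H} by a continuation argument. By \eqref{NZ} and
\eqref{sup},
\begin{equation}\label{boot}
  |Z(t)|_\infty\le C\eps^{-\alpha/2}|\log\eps|^{1/2}\big(\D_\eps(t)+r_\eps\big).
\end{equation}
The quantity $\eps^{-\alpha/2}r_\eps$ equals $\eps^{1/2}$ if $\alpha=0$ and
$\eps^{\alpha/4}+\eps^{1-\alpha}$ if $0<\alpha<1$. Together with \eqref{prep}, this shows
that
$$
  \delta_\eps:=\eps^{-\alpha/2}|\log\eps|^{1/2}\big(\D_\eps(0)+r_\eps\big)\to0.
$$
In particular, $|Z(0)|_\infty<\delta$. Let $T_\eps\in(0,T]$ be the supremum of the times
up to which the motion exists and satisfies $|Z|_\infty\le\delta$. Lemma \ref{lem.H} and
Gronwall's inequality give \eqref{rate} on $[0,T_\eps)$. Then \eqref{boot} yields
$|Z|_\infty\le C\delta_\eps\le\delta/2$ on this interval.

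For fixed $\eps$, the pair $(X,\dot X)$ thus remains in a compact subset of the domain
of a smooth ordinary differential equation. The motion extends beyond $T_\eps$, and the
bound $|Z|_\infty\le\delta/2$ forces $T_\eps=T$. Finally,
$$
  |P-f'|+|w|+|\pa_l^\eps y-a_lf'|\le C(|Z|_\infty+\eps)\le C(\delta_\eps+\eps)\to0,
$$
which completes the proof of Theorem \ref{thm}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{appendix}
\section{Local existence for the limit equation}\label{sec.loc}

We estimate time derivatives by the energy method and recover space derivatives from the
equation, as Dafermos and Hrusa \cite{DaHr85} do in elastodynamics. For holomorphic
functions, tangential derivatives control all derivatives, and no compatibility
conditions arise.

\begin{theorem}[Local existence]\label{thm.loc}
Let $f^0,f^1\in C^\infty(\overline\Omega)$ be holomorphic with
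$(f^0)'(\overline\Omega)\subset\A$. If $\gamma_0=0$, let $(\Delta V)((f^0)')>0$ on
$\pa\Omega$. Then, for some $T>0$, there is a unique admissible solution to \eqref{lim}
on $[0,T]$ with $f(0)=f^0$ and $\dot f(0)=f^1$.
\end{theorem}

\begin{proof}
We write $\|\cdot\|_s$ for the norm of $H^s$, where $s\ge0$ is an integer. The Riemann
map $\varphi$ from $\Omega$ onto the unit disc extends to a smooth diffeomorphism of the
closures. Let $\mathcal P_N$ be the space of polynomials in $\varphi$ of degree at most
$N$, and let $\T$ be the pullback of the angular derivative on the disc. This real
vector field is tangent to $\pa\Omega$, and $\T h=i(\varphi/\varphi')h'$ for holomorphic
$h$. In particular, $\T\mathcal P_N\subset\mathcal P_N$.

Since $\varphi/\varphi'\ne0$ near $\pa\Omega$, interior estimates give
$\|h\|_{k+1}\le C(\|\T h\|_k+\|h\|_0)$ for holomorphic $h$. By iteration and
interpolation,
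\begin{equation}\label{tan}
  \|h\|_{k+s}\le C\big(\|\T^sh\|_k+\|h\|_0\big).
\end{equation}
Commutators with $\T$ do not raise the order of a differential operator, and integration
by parts with $\T$ produces no boundary terms. Thus, for $s\ge1$,
\begin{equation}\label{ibp}
  \int_\Omega G\cdot J\T^sh\,dz=(-1)^s\int_\Omega\T^sG\cdot Jh\,dz
  +O\big(\|G\|_{s-1}\|h\|_\mu\big).
\end{equation}
The same formula holds without $J$ and with $\|h\|_0$ in the remainder.

{\em Step 1: linear estimates.} Let $g\in\mathcal P_N$, $s\ge\mu$, and
$\ell(h)=\int_\Omega(G_0\cdot h+G\cdot Jh)dz$. All constants below are independent of
$N$. If $\int_\Omega g\cdot h\,dz=\ell(h)$ for all $h\in\mathcal P_N$, then
\begin{equation}\label{lin1}
  \|g\|_s\le C\big(\|G_0\|_s+\|G\|_{s+\mu}\big).
\end{equation}
To see this, denote the sum in parentheses by $\Xi$. We test with $h=(-1)^s\T^{2s}g$ and
move $s$ factors $\T$ to $g$ and to $G_0$, and $s+\mu$ factors to $G$. This gives
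$\|\T^sg\|_0^2\le C(\Xi+\|g\|_{s-1})\|g\|_s$. The choice $h=g$ gives
$\|g\|_0^2\le C\Xi\|g\|_s$. Now \eqref{lin1} follows from \eqref{tan} and interpolation.

Next, let $f$ be smooth and as in Lemma \ref{lem.gar}, set $A=D^2\W(Jf)$, and let
$\sigma\ge\max\{s,3\}$. If $B_f(g,h)=\ell(h)$ for all $h\in\mathcal P_N$, then
\begin{equation}\label{lin2}
  \|g\|_{s+\mu}\le C\big(\|G_0\|_{s-\mu}+\|G\|_s+\|g\|_0\big),
\end{equation}
where $C$ depends also on $\|A\|_\sigma$ and on the constants in Lemma \ref{lem.gar}.
Indeed, the Sobolev product estimates yield
$$
  \|\T^s(AJg)-AJ\T^sg\|_0+\|AJg\|_{s-1}\le C\|A\|_\sigma\|g\|_{s+\mu-1}.
$$
Testing with $h=(-1)^s\T^{2s}g$ and using \eqref{ibp}, we obtain
$$
  B_f(\T^sg,\T^sg)\le C\big(\|G_0\|_{s-\mu}+\|G\|_s+\|g\|_{s+\mu-1}\big)\|g\|_{s+\mu}.
$$
Lemma \ref{lem.gar}, \eqref{tan}, and interpolation imply \eqref{lin2}.

{\em Step 2: Galerkin approximation.} Let $f(t)\in\mathcal P_N$ solve \eqref{lim} for
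all $h\in\mathcal P_N$. As initial data we take the truncated power series of $f^0$ and
$f^1$ in $\varphi$, which converge in $C^\infty(\overline\Omega)$. For large $N$, this is
a smooth ordinary differential equation. The derivatives $f_k=\pa_t^kf$, $k\ge1$,
satisfy
\begin{equation}\label{diff}
  \int_\Omega f_{k+2}\cdot h\,dz+B_f(f_k,h)
  =\int_\Omega(\pa_t^kb\cdot h-F_k\cdot Jh)dz,\qquad h\in\mathcal P_N.
\end{equation}
Here $F_k$ is a linear combination of the terms
$D^{i+1}\W(Jf)(Jf_{k_1},\ldots,Jf_{k_i})$ with $i\ge2$, $k_1\ge\cdots\ge k_i\ge1$, and
$k_1+\cdots+k_i=k$. By \eqref{lin1} and induction on $k$, each $f_k(0)$ is bounded in
every $H^s$, uniformly in $N$.

{\em Step 3: uniform bounds.} Set $n=8$, $f_0=f$, and
$$
  E_-=\sum_{k=0}^n\|f_k\|_{\mu(n-k)},\qquad E_+=\sum_{k=0}^n\|f_{k+1}\|_{\mu(n-k)}.
$$
We consider times $t\le1$ up to which $E_-(t)\le E_-(0)+1$ and
$\|f(t)-f^0\|_{C^2}\le\delta$, where $\delta$ is so small that Lemma \ref{lem.gar}
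applies uniformly. For such times, $Jf_j$ is bounded in $H^{\mu(n-1-j)}$ for $j\le n-1$,
and the coefficients $D^i\W(Jf)$ are bounded in $H^{\mu(n-1)}$.

In $F_k$ with $k\le n$, all indices are at most $k-1$, so all factors are bounded in
$H^{\mu(n-k)}$. In these terms and in $\pa_tF_n$, all indices except the largest are at
most $4$, and the corresponding factors are bounded in $H^3$ as well. Hence
\begin{equation}\label{Fk}
  \|F_k\|_{\mu(n-k)}\le C\quad(1\le k\le n),\qquad
  \|\pa_tF_n\|_0\le C(1+\|f_n\|_\mu).
\end{equation}
By Lemma \ref{lem.gar} and $\|f_n\|_0\le E_-$, the functional
$$
  E=\frac12\|f_{n+1}\|_0^2+\frac12B_f(f_n,f_n)+\int_\Omega F_n\cdot Jf_n\,dz+K_1
$$
is comparable to $1+\|f_{n+1}\|_0^2+\|f_n\|_\mu^2$ if the constant $K_1$ is large.
Equation \eqref{diff} with $k=n$ and $h=f_{n+1}$ shows that
$$
  \frac{dE}{dt}=\int_\Omega\Big(\pa_t^nb\cdot f_{n+1}
  +\frac12D^3\W(Jf)(Jf_1,Jf_n,Jf_n)+\pa_tF_n\cdot Jf_n\Big)dz\le CE.
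$$
Thus $E\le C$. We apply \eqref{lin2} to \eqref{diff} with $g=f_k$, $s=\mu(n-k)$, and
$\sigma=\mu(n-1)$. By \eqref{Fk},
$$
  \|f_k\|_{\mu(n+1-k)}\le C\big(1+\|f_{k+2}\|_{\mu(n-1-k)}\big),\qquad k=n-1,\ldots,1.
$$
Descending in $k$, we conclude that $E_+\le C$. Both $E_-$ and $\|f-f^0\|_{C^2}$ grow at
most by $C\int_0^tE_+\,ds\le Ct$. Therefore the two assumed bounds persist on an interval
$[0,T]$ that does not depend on $N$.

{\em Step 4: limit and uniqueness.} For $k\le6$, the functions $f_k$ are uniformly
bounded and uniformly Lipschitz in time with values in $H^{8-k}$. This space is compactly
embedded in $C^{6-k}(\overline\Omega)$. A subsequence thus converges in
$C^6([0,T]\times\overline\Omega)$. The union of the spaces $\mathcal P_N$ is dense in the
holomorphic functions of class $H^2$, so the limit is an admissible solution.

The lattice data $X(0)=X^a(0)$, $\dot X(0)=\dot X^a(0)$ depend on $f^0$ and $f^1$ only
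and satisfy \eqref{prep}. By Theorem \ref{thm}, every admissible solution with these
initial values is the limit of the same family of lattice motions. Hence it is unique.
\end{proof}

\section{The rotating squares}\label{sec.rs}

We verify (A1), (A2), and \eqref{rs} for rigid squares joined by elastic hinges; compare
\cite{CKH18,DRBT21}. Let $a_1=1$ and $a_2=i$, and measure lengths in units of $\eps$.
The cell $n\in\Z+i\Z$ consists of four squares of equal mass and positive moment of
inertia, labeled by $j=n+\frac14(\pm1\pm i)$. The squares carry signs $s_j=\pm1$ in a
checkerboard pattern. The square $j$ has the center $z_j$, the angle $\theta_j$, and the
corners $z_j+\frac14e^{i\theta_j}\nu$, where $\nu\in\{\pm1,\pm i\}$.

A hinge joins the facing corners of a square $j$ with $s_j=1$ and its neighbor
$k=j+\nu/2$. These corners differ by $\nu G/2$, where
$$
  G=2\bar\nu(z_k-z_j)-\frac12(e^{i\theta_j}+e^{i\theta_k}).
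$$
We write $\theta_j=\phi+\xi$ and $\theta_k=\phi-\xi$ modulo $2\pi$, with
$\xi\in(0,\pi/4)$. There are eight hinges per cell, and each has the energy
$\frac18(\kappa E_\phi(G)+W(\xi))$. Here $W$ is smooth and
$$
  E_\phi(G)=\frac{k_1}{2}\big(\re(e^{-i\phi}G)\big)^2
  +\frac{k_2}{2}\big(\im(e^{-i\phi}G)\big)^2,\qquad k_1,k_2>0.
$$
The four hinges inside a cell define $\Phi_0$ and $\Psi_0$. The two hinges between
adjacent cells define $\Phi_l$ and $\Psi_l$.

For $p=e^{i\phi}\cos\xi\in\A$, the mechanism is given by
$$
  z_j=pj,\qquad e^{i\theta_j}=e^{i(\phi+s_j\xi)}=p+s_jr(p),\qquad r(p)=ip\tan\xi.
$$
For a cell near such a state, with center of mass $z_c$, we put
$P=2\sum_j(z_j-z_c)\overline{(j-n)}$. The residuals $z_j-z_c-P(j-n)$ range over a real
space of dimension four. Together with the four angles between $e^{i\theta_j}$ and
$P+s_jr(P)$, they form $w\in\R^8$. Then $(P,w)$ are smooth coordinates for the internal
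state, and the Lagrangian has the form \eqref{L}-\eqref{U}. Assumption (A1) holds, and
$V(p)=W(\xi)$. In polar coordinates, we compute
$$
  \Delta V=\frac{W_{\xi\xi}\sin2\xi-2W_\xi}{2\sin^3\xi\cos\xi}.
$$

We linearize at the mechanism. Let $v_j$ and $t_j\in i\R e^{i\theta_j}$ be the increments
of $z_j$ and $e^{i\theta_j}$, so that $G=2\bar\nu(v_k-v_j)-\frac12(t_j+t_k)$. Each hole
of the pattern is surrounded by two squares $j,\hat\jmath$ of sign $1$ and two squares
$k,\hat k$ of sign $-1$. Each of them takes part in one hinge of the hole with $\nu^2=1$
and in one with $\nu^2=-1$. Hence the displacements cancel in the following sum over the
four hinges:
\begin{equation}\label{hole}
  \sum\bar\nu G=\frac{t_{\hat\jmath}-t_j}{2(\hat\jmath-j)}
  -\frac{t_{\hat k}-t_k}{2(\hat k-k)}.
\end{equation}
As $\hat k-k=\pm i(\hat\jmath-j)$, the two quotients lie on real lines which differ by
the factor $ie^{2i\xi}$. This factor is not real. So if $G=0$ on the four hinges, both
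quotients vanish.

Two adjacent cells form a block of $4\times2$ squares with three holes. If $G=0$ on all
its hinges, then $t_j$ depends only on $s_j$, and these two real parameters determine the
$v_j$ up to a translation. This proves (A2).

It remains to solve \eqref{cell}. A competitor corresponds to the increments
$\frac12qn^2+Fn$ of the cell centers, $qn$ of $P$, and $\omega$ of $w$, where $F$ is
real-linear and $g_l=\frac12qa_l^2+Fa_l$. In terms of the squares,
$$
  v_j=\frac12qj^2+Fj+v_j^{\rm per},\qquad t_j=qj+s_jDr(p)(qj)+t_j^{\rm per},
$$
where $v^{\rm per}$ and $t^{\rm per}$ have the periods $1$ and $i$. The quantity to be
minimized is the mean of $E_\phi(G)$ over the eight hinges of a period. The terms
displayed with $q$ contribute
$$
  G=\frac14Dr(p)(q\nu)=A\nu+\frac14(\pa_{\bar p}r)\bar q\bar\nu,\qquad
  A=\frac14(\pa_pr)q=-\frac i4\cot(2\xi)\,q.
$$
Summing \eqref{hole} over the four holes of a period, we see that $F$, $v^{\rm per}$,
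and $t^{\rm per}$ do not change the mean of $\bar\nu G$. Thus this mean equals $A$ for
every competitor.

The choice $F=0$, $t^{\rm per}=0$, $v_j^{\rm per}=s_j\beta$ with $\beta\in\C$ has strains
of the form required in \eqref{cell}, and it adds $-4\beta\bar\nu$ to $G$. We select
$\beta$ such that $G$ becomes
$$
  G^*=A\nu-\frac{k_1-k_2}{k_1+k_2}e^{2i\phi}\bar A\bar\nu.
$$
Since $DE_\phi(G)=\frac12(k_1+k_2)G+\frac12(k_1-k_2)e^{2i\phi}\bar G$, we find that
$DE_\phi(G^*)=k_*A\nu$ with $k_*=2k_1k_2/(k_1+k_2)$. For any competitor, the mean of
$DE_\phi(G^*)\cdot(G-G^*)=k_*A\cdot\bar\nu(G-G^*)$ is zero. By convexity, $G^*$ is
optimal. Therefore $Q(p,q)=\frac12k_*|A|^2$, which is \eqref{rs}.
\end{appendix}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
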